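\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\eT}{\mathcal{T}}
\newcommand{\eZ}{\mathcal{Z}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dok}{\noindent{\bf Proof.}\ }
\newcommand{\vse}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Connectedness, Strong Separation and the Jordan Property of Self-Similar Sets Are Undecidable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\eS=\{S_1,\dots,S_m\}$ be a system of contracting similarities in $\rr^d$ with attractor $K$. Most geometric criteria for such a system start from the way its pieces $K_i=S_i(K)$ meet each other.

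The {\it strong separation condition} (SSC) requires the pieces to be disjoint. The {\it finite} ({\it one-point}) {\it intersection property} requires any two of them to have finitely many common points (at most one). By Hata's theorem \cite{Hata}, $K$ is connected if and only if the graph joining $i$ to $j$ whenever $K_i\cap K_j\ne\varnothing$ is connected.

Bandt and Rao \cite{BR} proved that for a connected $K$ in the plane the finite intersection property implies the {\it open set condition} (OSC): some nonempty open set $O$ contains its images $S_i(O)$, and these images are disjoint. Kamalutdinov, Tetenov and Vaulin \cite{KTV} showed that this implication fails for Jordan arcs in $\rr^3$; for examples on the line see \cite{KT,SX}. In \cite{KTV} the unwanted intersections are removed by a Baire category argument, and no particular system is shown to be free of them.

\medskip

To use any of these criteria one must find out whether two pieces meet. For systems of finite type this is done by the neighbor graph \cite{BM}. For {\it affine} maps Dube \cite{Dube} proved that it cannot be done in general, and Jolivet and Kari \cite{JK} proved that nonempty interior is undecidable for graph-directed affine systems. Both proofs use maps which contract two directions at different rates, so that two words can be written at different speeds. Similarities cannot do this, and to our knowledge the question has been open for them.

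Call a system {\it rational} if its maps have rational coefficients. Our main result is

\begin{thm}\label{main}
There are a bounded convex open set $O\subset\rr^6$ and an algorithm which assigns to every Turing machine $M$ three rational systems of similarities $\eS_M,\eZ_M,\eZ'_M$ in $\rr^6$, each satisfying OSC with the set $O$, such that:\\
(1) if $M$ halts, then $\eS_M$ satisfies SSC; otherwise two of its pieces have uncountably many common points;\\
(2) $\eZ_M$ is a zipper; if $M$ halts, then it has the one-point intersection property and its attractor is a Jordan arc; otherwise it does not have the finite intersection property and its attractor is not an arc;\\
(3) the attractor of $\eZ'_M$ is connected if and only if $M$ does not halt.
\end{thm}

So none of these properties is decidable for rational systems in $\rr^6$, or in any larger space, even when OSC is known to hold. Disjointness of two pieces can be confirmed by a finite approximation, so SSC and connectedness are exactly as hard as the halting problem and its complement. It also follows that the distance between disjoint pieces has no computable positive lower bound. If ZFC is consistent, a machine searching for a contradiction in ZFC gives a rational self-similar set which is connected, although ZFC does not prove this.

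The same method gives

\begin{thm}\label{second}
(1) Without the requirement of OSC, connectedness of the attractor is undecidable already for rational systems in $\rr^5$.\\
(2) There is a single rational system in $\rr^6$ such that no algorithm decides which rational points belong to its attractor.\\
(3) There is a rational system in $\rr^6$, satisfying OSC, two of whose pieces meet but have no computable common point.
\end{thm}

We do not settle these problems in lower dimensions, in particular for the arcs in $\rr^3$ studied in \cite{KTV}. On the line, the problem in (2) is closely related to the target discounted-sum problem \cite{BHO}.

\medskip

The proofs rest on three elementary statements, proved in Subsection~\ref{tools}.

The first is a {\bf zero test}. Throughout, $\zeta=(3+4i)/5$. Storing data in rational rotations is a known device \cite{BJKP,BP}. Here the convexity of the disc lets one equation perform infinitely many exact tests.

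\begin{prop}\label{test}
Let $\lambda_k\ge0$ be summable and $X_k\in\zz$. Then $\sum\lambda_k\Re\zeta^{X_k}\le\sum\lambda_k$, with equality if and only if $X_k=0$ whenever $\lambda_k>0$.
\end{prop}

The second is a {\bf clock}, based on the digit algorithm for rational bases \cite{AFS}. In the base $P/Q$ a block of digits can prescribe a number more precisely than its length suggests, and the surplus pays for a long run of zeros after the block.

\begin{prop}\label{clock}
Let $P,Q$ be coprime positive integers, $r=Q/P\le1/8$ and $J=[3Q,4Q]$. Let $m\ge1$ and $N\ge0$ be integers with $r^{-(N+1)}\le Q^m$. Then for every $t\in J$ there are $w_0,\dots,w_{m-1}\in\{1,\dots,P\}$ such that
$$r^{-(m+N)}\Big(t-\sum_{k=0}^{m-1}w_kr^k\Big)\in J .$$
\end{prop}

The third is a {\bf contact principle}, which allows us to add maps to a system without creating new intersections.

\begin{prop}\label{contact}
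Let $C\subset\rr^d$ be a nonempty closed set, and let $\sigma$ be an isometry such that $C$ and $\sigma(C)$ lie in opposite closed half-spaces. Let $\eT\subset\eS$ be systems with attractors $L$ and $K$. Suppose that $T(C)\subset C$ for $T\in\eT$, and $S(K)\subset\Int C$ for $S\in\eS\setminus\eT$. Then $K\cap\sigma(K)=L\cap\sigma(L)$.
\end{prop}

The facts on counter machines which we need are collected in the Addendum.

\section{Outline of the construction.}

A common point of two pieces is given by two infinite addresses, so it has to encode a computation which never stops. We use the following model.

A {\it program} $\Pi$ consists of a finite set of labels, an initial label $l_0$, and finitely many {\it rules} $R=(l,\varrho,l',\alpha,\beta)$. Here $l,l'$ are labels, $\varrho\in\{0,\dots,5\}$, and $\alpha,\beta\ge0$ are integers. The rule $R$ allows the steps
$$(l,\,6h+\varrho)\longrightarrow(l',\,\alpha h+\beta),\qquad h=0,1,2,\dots$$
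A {\it computation on the input} $n\ge1$ is a sequence of allowed steps $(l_0,n)\to(l_1,n_1)\to\cdots$. The program is {\it slow} if always $n_i\le3n(5/4)^i$. By Proposition~\ref{minsky}, there are a slow program and a computable function $n(M)$ such that the program has an infinite computation on the input $n(M)$ if and only if $M$ does not halt.

Write the points of $\rr^6=\rr\times\bbc\times\rr^3$ as $(s,\omega,u,z,y)$ and put $C=\{|\omega|\le s\}$. In Section~2 we build from any slow program $\Pi$ a rational system $\eT$ with attractor $L$, rational isometries $\sigma_n$, a convex body $V\subset C$ and an integer $P$ so that:

\medskip
{\bf(A1)} \ the sets $T(V)$, $T\in\eT$, lie in $V\cap\{s<5P/4\}$, and their projections along the $s$-axis are pairwise disjoint;

\medskip
{\bf(A2)} \ $T(C)\subset C$ for $T\in\eT$, and the sets $C$, $\sigma_n(C)$ lie in opposite closed half-spaces;

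\medskip
{\bf(A3)} \ $L\cap\sigma_n(L)$ is uncountable if $\Pi$ has an infinite computation on the input $n$, and is empty otherwise.

\medskip
The idea behind (A3) is this. A step of $\Pi$ is carried out by a loop which moves a number from one counter to another. In the equation $x=\sigma_n(x')$ the two counters are the rotations accumulated along the addresses of $x$ and $x'$. The coordinate $z$ forces both addresses to follow one path in a finite graph. The coordinates $s,\omega$ check, by Proposition~\ref{test}, that a counter is empty when the path says so.

The main difficulty is that we cannot check that a counter is {\it not} empty, because the powers of $\zeta$ accumulate at $1$. A dishonest path could therefore stay in one loop forever. To exclude this, we give the tests weights, and use the coordinates $s,u$ to prescribe the total weight for each counter. The totals are chosen so that finitely many tests cannot produce them. Proposition~\ref{clock} shows that an honest path can still reach these totals, although its loops become longer and longer.

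In Section~4 we place two small copies of $V$ in the relative position $\sigma_n$, and join all the copies by chains of thin bicones, in the manner of \cite{ATK,KTV}. By Proposition~\ref{contact}, the new maps do not disturb (A3).

We need only zippers of signature zero. Such a {\it zipper} is a system $\{S_1,\dots,S_m\}$ with vertices $v_0,\dots,v_m$ for which $S_i(v_0)=v_{i-1}$ and $S_i(v_m)=v_i$. Its attractor $\gamma$ is a continuum containing all the vertices. It is a Jordan arc if $\gamma_i\cap\gamma_{i+1}=\{v_i\}$ for all $i$ and $\gamma_i\cap\gamma_j=\varnothing$ for $|i-j|>1$, where $\gamma_i=S_i(\gamma)$ \cite{ATK}.

\section{Choosing the parameters of the system $\eT$.}

Fix a slow program $\Pi$. For $j\in\{1,2\}$ put $j'=3-j$.

\subsection{The graph of the program.}

The vertices of the graph are the pairs $(l,j)$ and $(R,j)$, where $l$ is a label, $R$ is a rule and $j\in\{1,2\}$. Each edge $e$ has two integer increments $\delta_1(e),\delta_2(e)$ and may {\it test} one of the counters $1,2$. The first row of the table gives an edge for every label $l$ and every $j$. The other rows give edges for every rule $R=(l,\varrho,l',\alpha,\beta)$ and every $j$.

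\begin{center}
\begin{tabular}{lccc}
\toprule
edge & $\delta_j$ & $\delta_{j'}$ & tested counter\\
\midrule
loop at $(l,j)$ & $0$ & $0$ & $j'$\\
$(l,j)\to(R,j)$ & $-\varrho$ & $\beta$ & none\\
loop at $(R,j)$ & $-6$ & $\alpha$ & none\\
$(R,j)\to(l',j')$ & $0$ & $0$ & $j$\\
\bottomrule
\end{tabular}
\end{center}

Number the vertices $1,\dots,p$, giving the number $1$ to $(l_0,1)$. Let $q(e)$ and $q'(e)$ be the numbers of the initial and terminal vertices of $e$. Number the edges by $\iota(e)\in\{0,\dots,E-1\}$.

\subsection{The constants and the runs.}

For an odd integer $\kappa\ge3$ put
$$Q=\kappa^3,\quad P=\kappa^5-2,\quad r=Q/P,\quad B=\lceil\sqrt{5Q}\,\rceil,\quad Z=3pEB .$$
The numbers $P,Q$ are odd and coprime, and $r^{-1}<\kappa^2$. Since $rZ=O(\kappa^{-1/2})$, we can fix $\kappa$ so that
\begin{equation}\label{small}
rZ\le1/20 .
\end{equation}
Then each of $r$, $rp$, $rB$ is at most $1/60$. For an input $n$ put
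$$c_2=3Q+\tfrac12,\qquad c_1=r^{\,40n+1+\lfloor n/6\rfloor}c_2,\qquad c=c_1+c_2 .$$

A {\it run} is an infinite path $e_0e_1\dots$ starting at the vertex $1$, together with weights $w_1(k),w_2(k)$. We require $w_j(k)\in\{1,\dots,P\}$ if $e_k$ tests the counter $j$, and $w_j(k)=0$ otherwise. The values of the counters are
$$X_1(k)=n+\sum_{i<k}\delta_1(e_i),\qquad X_2(k)=\sum_{i<k}\delta_2(e_i).$$
The run is {\it correct for the input $n$} if, for $j=1,2$,
\begin{equation}\label{correct}
\sum_{k\ge0}r^kw_j(k)=c_j,\qquad\text{and}\qquad X_j(k)=0\ \text{ whenever }w_j(k)>0 .
\end{equation}

\subsection{The body $V$.}

In the space $\rr^5$ with coordinates $(s,\omega,u,z)$ put
$$W=\{|\omega|\le s\le2P,\ \ 0\le u\le2P,\ \ 0\le z\le2Z\},\qquad o=(3P/2,0,P,Z).$$
Fix an integer $Y\ge2\operatorname{diam}W$. Let $V$ be the convex hull of $W\times[-Y,Y]$ and the two {\it tips} $v_\pm=(o,\pm2Y)$, and let $O=\Int V$. Then $V\subset W\times[-2Y,2Y]\subset C$, and
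\begin{equation}\label{bicone}
V\subset\{(\xi,y):\ |\xi-o|\le(2Y-|y|)/2\}.
\end{equation}
The right side is the bicone with vertices $v_\pm$ whose generators make the angle $\arctan(1/2)<\pi/4$ with its axis.

\subsection{The maps $T_a$ and $\sigma_n$.}A {\it letter} is a triple $a=(e,w,j)$, where $e$ is an edge and $j\in\{1,2\}$. Here $w\in\{1,\dots,P\}$ if $e$ tests some counter, and $w=0$ otherwise. Write the least nonnegative residue of $w$ modulo $5Q$ as $\mu+B\eta$ with $0\le\mu,\eta<B$, and put
$$\nu_a=3p\,(\iota(e)+E\mu),\qquad y_a=5rY\eta .$$
Let $w_a=w$ if $e$ tests the counter $j$, and $w_a=0$ otherwise. Define $u_a,z_a$ by the table:

\begin{center}
\begin{tabular}{ccc}
\toprule
 & $u_a$ & $z_a$\\
\midrule
$j=1$ & $w_a$ & $\nu_a+q(e)-rq'(e)$\\
$j=2$ & $0$ & $\nu_a$\\
\bottomrule
\end{tabular}
\end{center}

Note that $\nu_a$ determines $e$, and that $0\le z_a\le Z$. Put $\hat z_a=\nu_a+q(e)$ for $j=1$ and $\hat z_a=\nu_a$ for $j=2$. This is an integer, and $0\le\hat z_a-z_a\le rp$. Since $\nu_a$ is a multiple of $3p$ and $1\le q(e)\le p$, the integer $\hat z_a$ determines $e$, $\mu$ and $j$.

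The system $\eT$ is the set of similarities
$$T_a(s,\omega,u,z,y)=\big(rs+w_a,\ \ r\zeta^{\delta_j(e)}\omega+w_a,\ \ ru+u_a,\ \ rz+z_a,\ \ ry+y_a\big).$$
A map defined by several letters is counted once. The system does not depend on $n$. The input enters only through the rational isometry
$$\sigma_n(s,\omega,u,z,y)=\big(c-s,\ \ \zeta^{-n}(c-\bar\omega),\ \ u+c_1,\ \ z+1,\ \ y\big).$$

\section{Verifying the properties (A1)--(A3).}

\subsection{The position of the pieces: (A1) and (A2).}

Each $T_a$ is the composition of a linear map preserving the convex cone $C$ and a translation by a vector of $C$. So $T_a(C)\subset C$. The function $\ell(x)=s-\Re(\zeta^n\omega)$ is nonnegative on $C$, while $\ell(\sigma_nx)=\Re\omega-s\le0$ for $x\in C$. This proves (A2).

The first five coordinates of $T_a$ map $W$ into $W$, and give $s\le P+2Q<5P/4$. On $T_a(V)$ we have $|y|\le5rBY+2rY<Y$. Hence $T_a(V)\subset V\cap\{s<5P/4\}$. Since $o\in\Int W$, we also have
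\begin{equation}\label{tips}
T_a(v_\pm)\in\Int W\times(-Y,Y).
\end{equation}

Take two letters $a,b$ with $T_a\ne T_b$.

If $y_a\neq y_b$, then $|y_a-y_b|\ge5rY$, while the bodies $T_a(V),T_b(V)$ have length $4rY$ in the direction $y$. So their $y$-projections are disjoint.

If $\hat z_a\ne\hat z_b$, then $|z_a-z_b|\ge1-rp>2rZ$, and the $z$-projections are disjoint.

In the remaining case the letters have the same $e$ and $j$, and their middle entries are congruent modulo $5Q$. As $T_a\ne T_b$, we get $w_a\neq w_b$, and so $|w_a-w_b|\ge5Q$. The $\omega$-projections are discs of radius $2Q$ with centers $w_a$ and $w_b$, so they are disjoint. This proves (A1).

\subsection{Correct runs and infinite computations.}

\begin{lem}\label{runs}
(i) The rules visited by a run which is correct for the input $n$ define an infinite computation on this input.\\
(ii) If there is an infinite computation on the input $n$, then uncountably many paths carry a run which is correct for this input.
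\end{lem}

\dok (i) Since $P$ and $Q$ are odd, $c_1$ and $c_2$ have even denominators in lowest terms, whereas every finite sum $\sum r^kw_j(k)$ has an odd denominator. So each counter is tested infinitely often. A loop tests at most one counter, so the path cannot stay at one vertex forever. It therefore passes alternately through label vertices and rule vertices, infinitely many times.

Suppose that the path is at $(l,j)$ with $X_j=n'$ and $X_{j'}=0$, as it is at the start. After some loops it goes to $(R,j)$ for a rule $R=(l,\varrho,l',\alpha,\beta)$, makes $h\ge0$ loops there, and leaves by an edge which tests the counter $j$. By (\ref{correct}), $n'-\varrho-6h=0$. Thus the path arrives at $(l',j')$ with $X_{j'}=\alpha h+\beta$ and $X_j=0$, having made a step allowed by $R$. Induction gives (i).

\smallskip
(ii) Let $(l_i,n_i)_{i\ge0}$, with $n_0=n$, be an infinite computation. Put $g_i=n(5/4)^i\ge1$, so that $n_i\le3g_i$. Let $m_0=40n$, and for $i\ge1$ let $m_i$ be any integer in $[40g_i,40g_i+2]$. There are uncountably many such sequences.

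Follow the computation along the graph. Choose the numbers of loops at the label vertices so that the $i$-th step consists of a {\it block} of $m_i$ testing edges, followed by
$$\tau_i=1+\lfloor n_i/6\rfloor\le3g_i/2$$
edges without tests. For $i\ge1$ the block begins with the edge entering the label vertex. Even blocks test the counter $2$, odd blocks test the counter $1$, and the tested counter is always zero. Different sequences $(m_i)$ give different paths. It remains to choose the weights.

After the $i$-th block, its counter is not tested during $N_i=\tau_i+m_{i+1}+\tau_{i+1}$ edges. We have
$$N_i+1\le\Big(\frac32+50+\frac{15}8\Big)g_i+3<60g_i\le\frac32m_i ,$$
and therefore $r^{-(N_i+1)}\le\kappa^{3m_i}=Q^{m_i}$. Consider the remainders
$$t_j(k)=r^{-k}\Big(c_j-\sum_{i<k}r^iw_j(i)\Big).$$
The first block of the counter $2$ starts at time $0$. The first block of the counter $1$ starts at time $m_0+\tau_0=40n+1+\lfloor n/6\rfloor$. At these moments the corresponding remainders equal $3Q+\frac12\in J=[3Q,4Q]$.

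If $t_j\in J$ at the start of a block of the counter $j$, Proposition~\ref{clock} provides weights in this block for which $t_j\in J$ at the start of the next block of the same counter. Choosing all weights in this way, we get $t_j(k)\in J$ for infinitely many $k$. Hence $\sum r^kw_j(k)=c_j$. \vse

\subsection{Reading a run from a common point: (A3).}\label{A3}

Let $x=(s,\omega,u,z,y)$ and $x'=(s',\omega',u',z',y')$ be points of $L$ with addresses $a_0a_1\dots$ and $b_0b_1\dots$. The equality $x=\sigma_n(x')$ means that $y=y'$ and
\begin{equation}\label{four}
z-z'=1,\qquad u-u'=c_1,\qquad s+s'=c,\qquad\zeta^n\omega+\overline{\omega'}=c .
\end{equation}

\begin{lem}\label{decode}
If (\ref{four}) holds, then for each $k$ the letters $a_k$ and $b_k$ contain the same edge $e_k$. These edges, with the weights $w_1(k)=w_{a_k}$ and $w_2(k)=w_{b_k}$, form a run which is correct for the input $n$.
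\end{lem}

\dok Put $\Delta_k=\sum_{i\ge k}r^{i-k}(z_{a_i}-z_{b_i})$. Then $\Delta_0=1$, $|\Delta_k|\le2Z$ and
\begin{equation}\label{rec}
\Delta_k=z_{a_k}-z_{b_k}+r\Delta_{k+1}.
\end{equation}
Suppose that $\Delta_k\in\{1,\dots,p\}$. By (\ref{rec}) and (\ref{small}),
$$|\hat z_{a_k}-\hat z_{b_k}-\Delta_k|\le2rZ+rp<1,$$
so $\hat z_{a_k}-\hat z_{b_k}=\Delta_k$. It follows that $|\nu_{a_k}-\nu_{b_k}|\le2p$. Both numbers are multiples of $3p$, so they are equal, and the two letters contain the same edge $e_k$.

The difference $\hat z_{a_k}-\hat z_{b_k}$ is then $0$ or $\pm q(e_k)$. Since it is positive, $a_k$ has $j=1$, $b_k$ has $j=2$, and $q(e_k)=\Delta_k$. Now (\ref{rec}) gives $\Delta_{k+1}=q'(e_k)$. By induction, $e_0e_1\dots$ is a path starting at the vertex $1$, and the stated weights make it a run.

Put $\Sigma_j=\sum r^kw_j(k)$. By the definition of the maps $T_a$,
\begin{equation}\label{coord}
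\begin{gathered}
s=u=\Sigma_1,\qquad s'=\Sigma_2,\qquad u'=0,\\
\zeta^n\omega=\sum r^kw_1(k)\zeta^{X_1(k)},\qquad\omega'=\sum r^kw_2(k)\zeta^{X_2(k)} .
\end{gathered}
\end{equation}
The second and third equations in (\ref{four}) give $\Sigma_1=c_1$ and $\Sigma_2=c_2$. The real part of the fourth one is
$$\sum_{j=1,2}\ \sum_kr^kw_j(k)\Re\zeta^{X_j(k)}=\Sigma_1+\Sigma_2 .$$
By Proposition~\ref{test}, $X_j(k)=0$ whenever $w_j(k)>0$. \vse

Conversely, take a correct run. Put $w(k)=w_1(k)+w_2(k)$, $a_k=(e_k,w(k),1)$ and $b_k=(e_k,w(k),2)$. The points with these addresses satisfy $y=y'$ and
$$z-z'=\sum r^k\big(q(e_k)-rq'(e_k)\big)=q(e_0)=1.$$
The other equations in (\ref{four}) follow from (\ref{coord}) and (\ref{correct}). So $x\in L\cap\sigma_n(L)$. The map $T_a$ determines the edge of $a$, and by (A1) different sequences of maps define different points. Hence different paths give different points $x$.

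Together with Lemma~\ref{runs}, this proves (A3). Observe that Lemma~\ref{decode} did not use the equation $y=y'$.

\section{Proofs of the theorems.}

For Theorem~\ref{main}, take the program of Proposition~\ref{minsky}(1), and put $n=n(M)$ and $\sigma=\sigma_n$. We first add two maps to $\eT$ to obtain $\eS_M$. Then we complete $\eS_M$ to a zipper, and finally we cut this zipper.

\subsection{The system $\eS_M$.}\label{SM}

The closed unit ball $D$ with center $(15P/8,0,P,Z,0)$ lies in
$$(\Int W\cap\{s>7P/4\})\times(-Y,Y).$$
Since $0<c_1\le c_2$, the sets $\sigma_n(V)$ are bounded uniformly in $n$. Fix a rational homothety $F$ with a small positive ratio such that $F(V\cup\sigma_n(V))\subset D$ for all $n$, and put
$$\eS_M=\eT\cup\{F,\ F\sigma\}.$$
Only the last map depends on $M$.

By (A1), the bodies $S(V)$, $S\in\eS_M$, lie in $V$ and are pairwise disjoint, with the possible exception of $F(V)$ and $F\sigma(V)$. These two have disjoint interiors by (A2). So OSC holds with the set $O$.

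Let $K$ be the attractor of $\eS_M$, or of any system obtained from it by adding maps $S$ with $S(V)\subset V\cap\Int C$. Then $K\subset V$, and Proposition~\ref{contact} gives
\begin{equation}\label{key}
F(K)\cap F\sigma(K)=F\big(L\cap\sigma(L)\big).
\end{equation}
By (A3), this set is empty if $M$ halts and uncountable otherwise. This proves Theorem~\ref{main}(1).

\subsection{The zipper $\eZ_M$ and the system $\eZ'_M$.}

\begin{lem}\label{zip}
One can effectively enlarge $\eS_M$ to a rational zipper $\eZ_M=\{S_1,\dots,S_m\}$, with $v_0=v_-$ and $v_m=v_+$, in which $F$ and $F\sigma$ are not consecutive, and the bodies $V_i=S_i(V)$ satisfy:\\
(a) $V_i\subset V\cap\Int C$ for every added map;\\
(b) $V_i\cap V_{i+1}=\{v_i\}$;\\
(c) $V_i\cap V_j=\varnothing$ for $|i-j|>1$, except possibly for the pair $F(V)$, $F\sigma(V)$.
\end{lem}

\dok List the maps of $\eS_M$ as $G_1=F$, $G_2=F\sigma$, $G_3,\dots,G_N$. Each of them preserves the positive direction of the $y$-axis.

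\smallskip
{\bf Leads.} Take a small rational $\varepsilon>0$. From each tip $G_i(v_\pm)$ go the distance $\varepsilon$ in the direction $\pm y$. Then go parallel to the $s$-axis, down to the level $s=5P/3$ if $i\le2$, and up to the level $s=4P/3$ if $i\ge3$. From $v_\pm$ go the distance $\varepsilon$ in the direction $\mp y$. Call these lines {\it leads}. By (\ref{tips}) and the choice of $D$, they lie in $O$, apart from the points $v_\pm$.

For small $\varepsilon$ the leads are pairwise disjoint, and a lead meets a body $G_i(V)$ only if it starts at a tip of this body, and then only at that tip. Indeed, the three kinds of leads and their bodies lie in the disjoint sets $\{s\ge5P/3\}$, $\{s\le4P/3\}$ and $\{s=3P/2\}$. For $i\ge3$ the claim follows from the disjointness of the projections in (A1). The bodies $F(V)$ and $F\sigma(V)$ have the same $y$-projection, each attains its extreme values of $y$ only at its tips, and the tips of the two bodies have different $z$-coordinates. This gives the claim for $i\le 2$.

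\smallskip
{\bf Polygonal lines.} All leads end in the convex open set $\Omega=O\cap\{5P/4<s<7P/4\}$, which meets no $G_i(V)$. A domain in $\rr^6$ remains connected when finitely many segments are removed. Any two rational points of a domain can be joined in it by a simple polygonal line with rational vertices and edges parallel to the axes.

So we can join the ends of the leads in $\Omega$, one pair after another, avoiding everything drawn before. We obtain pairwise disjoint simple lines $\Gamma_0,\dots,\Gamma_N$ of this kind, which go respectively
$$\text{from }v_-\text{ to }G_1(v_-),\qquad\text{from }G_i(v_+)\text{ to }G_{i+1}(v_-),\qquad\text{from }G_N(v_+)\text{ to }v_+ .$$
The first and last edges of each line point in the direction $+y$. After merging collinear edges, adjacent edges are perpendicular.

\smallskip
{\bf Links.} Divide all edges into oriented segments of a small common rational length $\lambda$. For each segment take a similarity which sends $v_-$ and $v_+$ to its initial and terminal points, and whose linear part is a multiple of a signed permutation matrix. For segments of direction $+y$ take a homothety. Call the images of $V$ under these maps {\it links}. The new maps and the $G_i$, in their order along the lines, form a rational zipper in which $F$ and $F\sigma$ are not consecutive.

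An edge which does not contain $v_\pm$ is a compact subset of $O\subset\Int C$, so its links satisfy (a) for small $\lambda$. The two remaining edges lie on the segment $[v_-,v_+]\subset\Int C$, so their links also lie in $\Int C$ for small $\lambda$. These links are images of $V$ under contracting homotheties centered on $[v_-,v_+]$, and thus lie in $V$ by convexity.

By (\ref{bicone}), each link and each $G_i(V)$ lies between the two hyperplanes through its tips which are perpendicular to its axis, and touches them only at the tips. This gives (b) and (c) for two links on the same edge, and also for $G_i(V)$ and a link on an edge ending at one of its tips.

Links on two adjacent edges lie in two cones with apex at the corner, with perpendicular axes and with half-angle $\arctan(1/2)<\pi/4$. These cones meet only at the corner.

Any two non-adjacent edges are at a positive distance from each other. The same holds for $G_i(V)$ and an edge not ending at one of its tips. So the remaining cases of (c) hold for small $\lambda$.

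The set $V$ is semialgebraic over $\mathbb Q$. By Tarski's decision method for the reals, the assertions of the lemma can be checked for any given rational system. Hence a suitable zipper can be found by exhaustive search. \vse

By the lemma and (A2), $\eZ_M$ and all its subsystems satisfy OSC with the set $O$. Let $\gamma$ be the attractor of $\eZ_M$, and write $F=S_f$ and $F\sigma=S_g$, where $g>f+1$.

If $M$ halts, then $\gamma_f\cap\gamma_g=\varnothing$ by (\ref{key}). By (b) and (c), the zipper has the one-point intersection property and $\gamma$ is a Jordan arc.

If $M$ does not halt, then $\gamma_f\cap\gamma_g$ is uncountable. In this case $\gamma_f\cup\gamma_g$ and $\gamma_{f+1}\cup\dots\cup\gamma_{g-1}$ are subcontinua of $\gamma$ whose intersection is the two-point set $\{v_f,v_{g-1}\}$. This cannot happen in an arc. Theorem~\ref{main}(2) is proved.

\medskip

Let $\eZ'_M=\eZ_M\setminus\{S_{f+1}\}$, and let $K$ be its attractor. The maps $S_1$ and $S_m$ fix $v_-$ and $v_+$, so $v_\pm\in K$, and pieces with consecutive indices still meet. Thus each of the index sets $\{1,\dots,f\}$ and $\{f+2,\dots,m\}$ is connected in the intersection graph. By (c), the only possible edge between these sets joins $f$ to $g$. By (\ref{key}), it is present if and only if $M$ does not halt. Hata's theorem gives Theorem~\ref{main}(3). \vse

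\subsection{Proof of Theorem \ref{second}.}

In (1) and (2) we keep the program of Proposition~\ref{minsky}(1).

\medskip
(1) Delete the coordinate $y$, keeping the notation $\eT,\sigma,F,C$. Property (A2) remains true, and so does (A3), by the last remark of Subsection~\ref{A3}, with ``nonempty'' in place of ``uncountable''. All maps of $\eT\cup\{F,F\sigma\}$ send $W$ into $W$, and $F\sigma(W)$ meets no $T(W)$, $T\in\eT$.

The set $F\sigma(W)$ is a compact convex subset of $\Int W$, so $\Omega'=\Int W\setminus F\sigma(W)$ is a domain. It contains $o$ and all the points $T(o)$. It contains $F(o)$ too, since $o\in\Int C$. Choose a connected finite union $A\subset\Omega'$ of closed cubes of a rational grid which contains all these points, and fix one cube $I\subset A$. Subdivide $A$ into cubes so small that the homotheties $H$ mapping $I$ onto them are contractions with $H(W)\subset\Omega'$. As before, these choices can be made effectively.

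Add all the maps $H$ to $\eT\cup\{F,F\sigma\}$, and let $K\subset W$ be the attractor. Since $A=\bigcup H(I)\subset\bigcup H(A)$, we have $A\subset K$. The pieces $H(K)\supset H(I)$ therefore form a connected subgraph of the intersection graph. The pieces $T(K)$ and $F(K)$ meet $A$, so they are attached to this subgraph. The remaining piece $F\sigma(K)$ can meet only $F(K)$. By Proposition~\ref{contact} and Hata's theorem, $K$ is connected if and only if $M$ does not halt.

\medskip
(2) For each edge $e$ and each pair of weights $(w_1,w_2)$ allowed on it, consider the following similarity of $\rr\times\bbc^2\times\rr$:
\begin{multline*}
(s,\omega_1,\omega_2,z)\mapsto\big(rs+w_1+w_2,\ \ r\zeta^{\delta_1(e)}\omega_1+w_1,\\ r\zeta^{\delta_2(e)}\omega_2+w_2,\ \ rz+q(e)-rq'(e)\big).
\end{multline*}
The rational point $(c,\zeta^{-n}c_1,c_2,1)$ belongs to the attractor of this system if and only if some sequence of edges $e_k$ and weights $w_j(k)$ satisfies
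\begin{gather*}
\sum r^k\big(q(e_k)-rq'(e_k)\big)=1,\qquad\sum r^k\big(w_1(k)+w_2(k)\big)=c,\\
\sum r^kw_j(k)\zeta^{X_j(k)}=c_j\qquad(j=1,2).
\end{gather*}
A correct run satisfies these equations. Conversely, suppose that they hold, and put $\Delta_k=\sum_{i\ge k}r^{i-k}(q(e_i)-rq'(e_i))$. Then $\Delta_0=1$ and
$$|\Delta_k-q(e_k)|=r|\Delta_{k+1}-q'(e_k)|\le3rp<1.$$
If $\Delta_k$ is an integer, this forces $q(e_k)=\Delta_k$ and $\Delta_{k+1}=q'(e_k)$. So the sequence is a run. Add the real parts of the last two equations and compare the result with the second one. By Proposition~\ref{test}, every tested counter is zero, and then the last two equations show that the run is correct.

By Lemma~\ref{runs}, the point belongs to the attractor for $n=n(M)$ if and only if $M$ does not halt.

\medskip
(3) Carry out the construction of Subsection~\ref{SM} for the program and the input of Proposition~\ref{minsky}(2). By (\ref{key}) and (A3), the pieces $F(K)$ and $F\sigma(K)$ meet. Suppose that a common point $F(x)$ is computable. The compact sets $T(V)$, $T\in\eT$, are disjoint, so the sequence of maps in the address of $x\in L$ is computable. These maps determine the edges $e_k$. By Lemmas~\ref{decode} and~\ref{runs}(i) we obtain a computable infinite computation, which is impossible. \vse

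\subsection{Proofs of Propositions \ref{test}, \ref{clock} and \ref{contact}.}\label{tools}

{\bf Proof of Proposition \ref{test}.} We have $\Re\zeta^X\le1$, with equality only if $\zeta^X=1$. The number $\zeta$ has trace $6/5$, so it is not an algebraic integer and hence not a root of unity. \vse

\noindent{\bf Proof of Proposition \ref{clock}.} The closed interval $t-r^{m+N}J$ has length $Qr^{m+N}$, which is at least $P^{1-m}$ by the hypothesis. So it contains a number $\theta\in P^{1-m}\zz$. Since $r\le1/8$, we have $5Q/2\le\theta\le4Q$. It suffices to write $\theta=\sum_{k<m}w_kr^k$.

We choose the digits starting from the last one. Put $\theta_{m-1}=\theta$. If $k\ge1$ and $\theta_k\in P^{-k}\zz$, choose $w_k\in\{1,\dots,P\}$ with $w_kQ^k\equiv P^k\theta_k\pmod P$. Then $\theta_{k-1}=\theta_k-w_kr^k\in P^{1-k}\zz$. At the end we get an integer $\theta_0$ with
$$0<\frac{5Q}2-\frac{Pr}{1-r}\le\theta_0\le4Q\le P,$$
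and we put $w_0=\theta_0$. \vse

\noindent{\bf Proof of Proposition \ref{contact}.} We have $L\subset K$ and $L\subset C$. The maps of $\eT$ are open, so they send $\Int C$ into itself. Hence a point of $K$ whose address contains a map outside $\eT$ lies in $\Int C$, and $K\subset L\cup\Int C$.

If $x,x'\in K$ and $x=\sigma(x')$, then $x$ lies on the hyperplane separating $C$ from $\sigma(C)$. So neither $x$ nor $x'$ belongs to $\Int C$, and both belong to $L$. \vse

\section{Addendum: counter machines and slow programs.}

A two-counter machine has finitely many labelled instructions of the following forms:
\begin{itemize}
\item increase a given counter by one and go to $l'$;
\item if a given counter is zero, go to $l'$; otherwise decrease it by one and go to $l''$;
\item halt.
\end{itemize}
Minsky \cite[Chapter 14]{Min} proved that such machines can simulate Turing machines. In particular, there are a two-counter machine and a computable assignment of initial counter values to Turing machines $M$ such that the machine halts if and only if $M$ does.

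If we also allow the instruction ``go to $l'$ or to $l''$'', the simulated machine can choose binary digits freely. Kleene \cite{Kl} constructed a decidable infinite binary tree with no computable infinite branch. Consider a machine which extends a binary word by one freely chosen digit at a time, and halts when the word leaves this tree. It has infinite computations, and none of them is computable.

The next statement rewrites these facts in Minsky's multiplicative coding; compare Conway \cite{Con}.

\begin{prop}\label{minsky}
(1) There are a slow program and a computable function $n(M)\ge1$ such that the program has an infinite computation on the input $n(M)$ if and only if $M$ does not halt.\\
(2) There are a slow program and an input on which it has infinite computations, but no computable one.
\end{prop}

\dok Apply the following translation to the two machines just described. Code the counter values $(k_1,k_2)$ by the number $2^{k_1}3^{k_2}$. Let $\pi\in\{2,3\}$ be the prime of the counter used by the instruction $l$, and let $\varrho$ run over $\{0,\dots,5\}$.

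An increase becomes the rules $(l,\varrho,l',6\pi,\pi\varrho)$. A conditional decrease becomes the rules $(l,\varrho,l'',6/\pi,\varrho/\pi)$ for $\pi\mid\varrho$, and $(l,\varrho,l',6,\varrho)$ for $\pi\nmid\varrho$. A free choice becomes the rules $(l,\varrho,l',6,\varrho)$ and $(l,\varrho,l'',6,\varrho)$. A halting label has no rules.

Each step multiplies the number by at most $3$. Using new labels, insert after each step four steps which do not change the number. Then $n_i\le3^{\lceil i/5\rceil}n\le3n(5/4)^i$, because $(5/4)^5>3$. \vse

\end{document}
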